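# Poisson deformations of log-canonical structures are upper cluster algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Voloshyn proved that an aperiodic Belavin–Drinfeld bivector on rectangular matrices is Poisson birational to its log-canonical part and has an open torus leaf. They conjectured that birationality holds for every Lu–Matviichuk deformation with Property (W1). They also conjectured that under the weaker Property (W0) there is, in addition, a compatible upper cluster algebra structure. We prove both conjectures. We also construct a positive basis of the coordinate ring, identify the coordinates with theta functions, and determine the open leaf. For Belavin–Drinfeld bivectors on matrices, we show that an open leaf exists only in the aperiodic case.

## 1. Introduction

### 1.1. Setting

Write $\mathbb N=\mathbb Z_{\ge0}$. Let a torus $\mathbb T$ act on $\mathbb C^n$ with weights $\beta=(\beta_1,\dots,\beta_n)$, and let $\pi_0$ be the log-canonical structure $\{x_i,x_j\}=\lambda_{ij}x_ix_j$. It is *$\mathbb T$-log-symplectic* if $\ker\lambda\cap\ker\beta=0$.

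In that case, let $\mathcal S(\pi_0)$ be the set of $\theta\in\mathbb Z^n$ that have two entries $\theta_i=\theta_j=-1$, have all other entries nonnegative, and satisfy
$$\beta\theta=0,\qquad \lambda\theta=a(e_i-e_j)\ \text{ for some } a\in\mathbb C^\times .$$
Put $V_\theta=a\,x^\theta\, x_i\partial_{x_i}\wedge x_j\partial_{x_j}$. For $\mathcal S\subseteq\mathcal S(\pi_0)$ consider two properties, the second of which implies the first:

* **(W0)** No nonempty sum of elements of $\mathcal S$, with repetitions allowed, lies in $\mathbb N^n$.
* **(W1)** No such sum lies in $\mathbb N^n-e_j$ for any $j$.

An *$\mathcal S$-admissible deformation* of $\pi_0$ is an algebraic Poisson bivector
$$\pi=\pi_0+\sum_{\theta\in\mathcal S}u_\theta V_\theta+\pi_{\ge2},$$
where the $(\mathbb C^\times)^n$-weight of each term of $\pi_{\ge 2}$ is a sum of at least two elements of $\mathcal S$. It is *normalized* if all $u_\theta=1$.

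**Theorem LM** (Lu–Matviichuk [LM, Theorem B]). *Under (W0), the $\mathcal S$-admissible deformations with given coefficients $(u_\theta)$ exist and form one orbit under a group of $\mathbb T$-equivariant automorphisms of $\mathbb C^n$. Under (W1), there is exactly one.*

So, up to equivariant isomorphism, we may delete from $\mathcal S$ every $\theta$ with $u_\theta=0$. We assume from now on that all $u_\theta\neq0$.

### 1.2. Previous results

Birationality to $\pi_0$ and compatible cluster structures have been studied in two main families.

*Poisson CGL extensions.* Goodearl and Yakimov [GY] constructed cluster structures on symmetric Poisson CGL extensions. Liu, Lu and Mi [LLM] obtained upper cluster structures without symmetry, under normalization and rationality conditions. Yakimov [Y] found maximal green sequences in the symmetric case, which give theta bases by [GHKK].

*Belavin–Drinfeld (BD) brackets.* Gekhtman, Shapiro and Vainshtein [GSV2] constructed cluster structures for aperiodic BD pairs on $\mathrm{SL}_n$. Liu and Voloshyn [LV, Theorem 1.1] proved that an aperiodic BD bivector on rectangular matrices is a normalized admissible deformation with (W1). They also proved that it is equivariantly Poisson birational to $\pi_0$ and has an open $\mathbb T$-leaf. They remark that known techniques would give a cluster structure in this case.

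For arbitrary deformations they made two conjectures. The first, at the start of [LV, §5], asserts birationality under (W1). The second [LV, Remark 5.5] asserts that under (W0) there are a compatible upper cluster structure and a birational map with a prescribed pole divisor.

### 1.3. New results

Assume (W0). By Lemma 2.1 below, the coordinates can be numbered so that $\mathcal S=\{\theta^k:k\in E\}$, where $E\subseteq\{1,\dots,n-1\}$ and $\theta^k_k=\theta^k_{k+1}=-1$. The edges $k\to k+1$, for $k\in E$, divide $\{1,\dots,n\}$ into intervals, which we call *chains*. If $j$ lies in the chain starting at $i$, put
$$y_j=x_ix_{i+1}\cdots x_j .$$
Define $\tilde B=(b_{jk})$ by $x^{\theta^k}=\prod_jy_j^{b_{jk}}$. For symmetric CGL extensions, this formula for the exchange matrix is in [LM].

Then $(y,\tilde B)$ is a seed with mutable set $E$. Let $\overline U$ be its upper cluster algebra with frozen variables not inverted. This is the intersection, over all extended clusters $z$, of the rings $\mathbb C[z_k^{\pm1},z_j: k\in E,\ j\notin E]$.

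**Theorem A.** *Let $\pi_0$ be $\mathbb T$-log-symplectic, let $\mathcal S$ satisfy (W0), and let $\pi$ be an $\mathcal S$-admissible deformation. There is a $\mathbb T$-equivariant Poisson birational map $\varphi:(\mathbb C^n,\pi_0)\dashrightarrow(\mathbb C^n,\pi)$ with the following properties.*

1. *The pullback $\varphi^*$ identifies the coordinate ring of $(\mathbb C^n,\pi)$ with $\overline U$. Every extended cluster is log-canonical and consists of $\mathbb T$-weight vectors.*
2. *The map $\varphi$ restricts to an isomorphism from $\{\prod_{k\in E}x_k\ne0\}$ onto $\{\prod_{k\in E}y_k\neq0\}$. Its reduced pole divisor is exactly $\{\prod_{k\in E}x_k=0\}$.*
3. *All theta functions $\vartheta_g$ of the seed are Laurent polynomials with nonnegative integer coefficients in every extended cluster. Those with $g\in\mathbb N^n$ form a basis of $\overline U$. This basis contains the cluster monomials and has structure constants in $\mathbb N$.*
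4. *If (W1) holds and $\pi$ is normalized, one can take $\varphi=(\vartheta_{e_1},\dots,\vartheta_{e_n})$.*
5. *The set $\{\prod_{j\notin E}y_j\ne0\}$ is the unique open $\mathbb T$-leaf of $\pi$.*

Parts 1 and 2 prove both conjectures of [LV].

Now let $p,q\ge2$, and consider a pair of BD quadruples for $\mathrm{Mat}_{p\times q}$, with isometries $\gamma_r,\gamma_c$, bivector $\pi$ and torus $\mathbb T$ as in [LV]. Let $G$ be the graph on the matrix positions with edges

* $(i,j)\to(i+1,j+1)$;
* $(i',q)\to(i+1,1)$ whenever $\gamma_r(\alpha_i)=\alpha_{i'}$;
* $(p,j)\to(1,j'+1)$ whenever $\gamma_c(\alpha_j)=\alpha_{j'}$.

The pair is aperiodic exactly when $G$ has no cycle [LV, §4].

**Theorem B.**

1. *For every pair, the $\mathbb T$-leaf of $\pi$ through a general point has codimension equal to the number of cycles of $G$. In particular, an open $\mathbb T$-leaf exists if and only if the pair is aperiodic.*
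2. *For an aperiodic pair, all of Theorem A holds, with the paths of $G$ as chains. In particular, the matrix entries are theta functions, so they are positive Laurent polynomials in every extended cluster.*

The main difficulty is to show that theta functions, which are a priori infinite series, are Laurent polynomials. We have no green sequence available, and the valuative independence and reciprocity theorems of [CMMM] assume finiteness. We use the following criterion.

**Theorem C.** *Consider a skew-symmetrizable seed whose extended exchange matrix has full rank. Suppose that some product of theta functions, each a Laurent polynomial, contains a monomial in which every mutable variable has a negative exponent. Then every theta function is a Laurent polynomial.*

The criterion [GHKK, Proposition 0.7] requires that the $g$-vectors of cluster monomials lie in no half-space. Theorem C allows all exponents of these Laurent polynomials in place of the $g$-vectors.

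## 2. The seed

Put $M=\mathbb Z^n$ and $\lambda(m,m')=m^T\lambda m'$, so that $\{x^m,x^{m'}\}=\lambda(m,m')x^{m+m'}$. Subscripts on vectors denote coordinates.

**Lemma 2.1.** *Under (W0), the coordinates can be numbered as in §1.3, with $\lambda\theta^k=a_k(e_k-e_{k+1})$ and with no ratio $a_k/a_l$ a negative real number. The $\theta^k$ are linearly independent. There is a linear map $\deg:M\to\mathbb Z$ with $\deg e_j>0$ and $\deg\theta^k<0$ for all $j,k$.*

*Proof* (compare [LM, §2.2]). Regard $\theta\in\mathcal S$ as an edge joining the positions of its two negative entries. There are no multiple edges, because $\lambda$ is injective on $\ker\beta$.

Suppose $\lambda\theta=a(e_i-e_j)$ and $\lambda\theta'=a'(e_j-e_l)$ with $i\ne l$. Skew-symmetry gives $a(\theta'_i+1)=a'(\theta_l+1)$, so $a/a'\in\mathbb Q_{>0}$.

Orient each edge $i\to j$ so that its scalar $a$ satisfies $\operatorname{Im}a>0$ or $a>0$. Of any two edges at a vertex, one is then incoming and the other outgoing. So the components are oriented paths and cycles. On a cycle, $\sum\theta/a_\theta\in\ker\lambda\cap\ker\beta=0$. After rescaling, this is a relation with positive integer coefficients, contradicting (W0).

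Number the vertices along the paths. The vectors $\lambda\theta^k$ are then independent, hence so are the $\theta^k$. Finally, by (W0), no nontrivial nonnegative combination of the $e_j$ and the $-\theta^k$ vanishes. Gordan's theorem gives $\deg$. ∎

Put $h_j(m)=m_j-m_{j+1}$ for $j\in E$, and $h_j(m)=m_j$ otherwise. The $h_j$ form a basis of $M^*$, and
$$x^m=\prod_j y_j^{h_j(m)},\qquad b_{jk}=h_j(\theta^k),\qquad \lambda(m,\theta^k)=a_kh_k(m).\tag{2.1}$$
Hence $a_kh_k(\theta^l)=-a_lh_l(\theta^k)$ for $k,l\in E$. Choose positive integers $d_k$ with $d_k/d_l=a_k/a_l$ whenever the latter is rational. Then
$$d_kh_k(\theta^l)=-d_lh_l(\theta^k).\tag{2.2}$$
So $\tilde B$ is skew-symmetrizable and has full rank. Sections 3 and 4 use only these two properties.

## 3. Theta functions

Let $P=\sum_k\mathbb N\theta^k$. For $\eta=\sum n_k\theta^k\in P$, put
$$|\eta|=\sum n_k,\qquad \omega_\eta=\sum n_kd_kh_k .$$
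For $\eta\neq0$, let $H_\eta=\ker\omega_\eta\subset M_{\mathbb R}$, and let $\nu_\eta\in M^*$ be the primitive positive multiple of $\omega_\eta$. By (2.2) and the independence of the $\theta^k$, there is a rational skew form $\Lambda$ on $M$ with $\Lambda(m,\eta)=\omega_\eta(m)$. In particular, $\eta\in H_\eta$. The chambers $\mathcal C^\pm=\{\pm h_k>0\text{ for all }k\in E\}$ meet no $H_\eta$.

Let $\hat A$ be the ring of series $\sum c_mx^m$ supported in finitely many translates of $P$. Let $I$ be the maximal ideal of $\mathbb C[[P]]$. We write $[x^m]v$ for the coefficient of $x^m$ in $v$.

A point of $M_{\mathbb R}$ is *generic* if it lies on no rational hyperplane through $0$. A point of $H_\eta$ is *general* if it lies on no other such hyperplane.

We recall the following facts about the cluster scattering diagram of Gross, Hacking, Keel and Kontsevich. Its initial walls are $(H_{\theta^k},1+x^{\theta^k})$. Facts (S1)–(S3) are [GHKK, Theorems 1.12 and 1.13].

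**(S1) Positivity.** Each general point $Q$ of $H=H_\eta$ carries a series $f_Q\in1+I$, the product of the functions on the walls through $Q$. Its exponents are proportional to $\eta$ and its coefficients lie in $\mathbb N$. On $H_{\theta^k}$ we have $[x^{\theta^k}]f_Q=1$. For each $N$, finitely many rational hyperplanes cut $H$ into open cones, which we call *$N$-cells*, on each of which $f_Q\bmod I^{N+1}$ is constant.

**(S2) Non-initial walls are outgoing.** A non-initial wall in $H_\eta$ is a closed cone not containing $\eta$. So for fixed $N$ and $Q$, and for large $t$ with $Q+t\eta$ general, $f_{Q+t\eta}\bmod I^{N+1}$ equals $1+x^{\theta^k}$ if $H_\eta=H_{\theta^k}$, and equals $1$ otherwise.

**(S3) Consistency.** Crossing $H_\eta$ at $Q$ from $\nu_\eta>0$ to $\nu_\eta<0$ acts on $\hat A$ by $x^m\mapsto x^mf_Q^{\nu_\eta(m)}$. The opposite crossing acts by the inverse. The composite along a path from $\mathcal C^+$ to a generic point $Q$ is an automorphism $\Phi_Q$ that does not depend on the path. Modulo $I^{N+1}$, only the $H_\eta$ with $|\eta|\le N$ matter, and paths are chosen to cross these transversally at general points.

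**(S4) Broken lines** [GHKK, §3, especially Theorem 3.5]. We parametrize broken lines starting from the endpoint. A *broken line* with initial exponent $g\in M$ and generic endpoint $Q$ is a continuous path $\Gamma:[0,\infty)\to M_{\mathbb R}$ with $\Gamma(0)=Q$ and
$$\Gamma(s)=p^q+s\,m^q\quad(s_{q+1}\le s\le s_q),\qquad \infty=s_0>s_1>\dots>s_\ell>s_{\ell+1}=0 .$$
Here $m^0=g$. For $1\le q\le\ell$, the *bend* $\eta^q=m^q-m^{q-1}$ lies in $P\setminus\{0\}$, the point $\Gamma(s_q)$ is general in $H_{\eta^q}$, and
$$\kappa_q=[x^{\eta^q}]\,f_{\Gamma(s_q)}^{\,|\nu_{\eta^q}(m^q)|}\neq0 .$$
The *final exponent* is $m^\ell$. The theta function $\vartheta_g\in x^g(1+I)$ satisfies
$$\Phi_Q(\vartheta_g)=\sum_\Gamma \kappa_1\cdots \kappa_\ell\,x^{m^\ell}$$
for every generic $Q$. In particular, all coefficients of $\Phi_Q(\vartheta_g)$ lie in $\mathbb N$.

**(S5) Cluster monomials** [GHKK, Proposition 3.8, Theorem 4.9, Proposition 7.1; see also Theorem 0.3]. If $h_k(g)\ge0$ for all $k\in E$, then $\vartheta_g=x^g$. Every cluster monomial is a theta function. A theta function that is a Laurent polynomial in $y$ is a Laurent polynomial with coefficients in $\mathbb N$ in every extended cluster.

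Some of these facts are stated in [GHKK] with principal coefficients. Since $\tilde B$ has full rank, setting those coefficients to $1$ identifies no two monomials of a theta function, so the statements carry over.

When a line is traced from a generic endpoint, its bend points are automatically general. Indeed, each is obtained from the previous point by projection along a rational vector transversal to the hyperplanes involved.

**Lemma 3.1.** *If $r\in M\cap H_\eta$, crossing $H_\eta$ does not change the coefficient of $x^r$. In particular, every $\Phi_Q$ preserves constant terms.*

*Proof.* The series $x^mf_Q^{\pm\nu_\eta(m)}$ can contain $x^r$ only if $m\in r+\mathbb R\eta$. Then $\nu_\eta(m)=0$, and the series is $x^m$. ∎

Every $v\in\hat A$ has a unique expansion $v=\sum_gc_g(v)\vartheta_g$, with $g$ ranging over finitely many translates of $P$. The next lemma comes from the proof of [GHKK, Proposition 6.4]. In it, $t$ ranges over values for which $Q+tr$ is generic.

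**Lemma 3.2.** *For $v\in\hat A$, $r\in M$ and generic $Q$, we have $c_r(v)=[x^r]\Phi_{Q+tr}(v)$ for all large $t$. In particular, $c_r(v)\in\mathbb N$ if $v$ is a product of theta functions.*

*Proof.* Only finitely many $g$ in the expansion have $r\in g+P$, so we may take $v=\vartheta_g$ with $r\in g+P$. The case $g=r$ is clear. If $g\ne r$, a broken line with final exponent $r$ bends at a point $Q+t'r\in H_\eta$ with $t'>t$ and $|\eta|\le|r-g|$. For large $t$ there is no such point. ∎

## 4. Proof of Theorem C

Let $\Pi$ be the set of finite products of theta functions that are Laurent polynomials. Multiply the product in the hypothesis by a suitable monomial $x^g=\vartheta_g$ as in (S5). We obtain $v\in\Pi$ such that $y_1\cdots y_nv$ has a nonzero constant term.

Put $\operatorname{Jac}(v_1,\dots,v_n)=\det(x_i\,\partial v_j/\partial x_i)$. Then
$$\operatorname{Jac}(x^{m^1},\dots,x^{m^n})=\det(m^1,\dots,m^n)\,x^{m^1+\dots+m^n},\tag{4.1}$$
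and in particular $\operatorname{Jac}(y_1,\dots,y_n)=y_1\cdots y_n$.

Wall-crossings commute with $\operatorname{Jac}$. Indeed, the logarithmic gradient of $x^mf_Q^{\nu_\eta(m)}$ is $m+\nu_\eta(m)\xi\eta$ for a series $\xi$ independent of $m$. This linear function of $m$ has determinant $1$, because $\nu_\eta(\eta)=0$.

Fix $r\in M$ and a generic $Q$. The ray $Q+tr$ crosses each $H_\eta$ at most once, so $\Psi=\lim_{t\to\infty}\Phi_{Q+tr}$ exists order by order in $I$. It is a ring homomorphism that preserves constant terms and commutes with $\operatorname{Jac}$.

Let $\Sigma$ be the union of the supports of the series $\Psi(u)$, for $u\in\Pi$. These series have nonnegative coefficients, so $\Sigma$ is a submonoid of $M$. It contains the exponents of $y_1,\dots,y_n$, which form a basis of $M$.

The series
$$\Psi(y_1\cdots y_nv)=\operatorname{Jac}(\Psi y_1,\dots,\Psi y_n)\,\Psi(v)$$
has a nonzero constant term. By (4.1), there are $m^0,\dots,m^n\in\Sigma$ with sum zero such that $m^1,\dots,m^n$ are linearly independent. Thus $\Sigma$ contains $\pm m^1,\dots,\pm m^n$, and so it contains a subgroup of finite index. A submonoid of $M$ containing such a subgroup is a group. Hence $\Sigma=M$.

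In particular $r\in\Sigma$. By Lemma 3.2, $c_r(u)>0$ for some $u\in\Pi$. There is no cancellation in $u=\sum c_g(u)\vartheta_g$, since all coefficients are nonnegative. So the support of $\vartheta_r$ lies in the finite support of $u$. ∎

## 5. A lower bound along each chain

Fix a chain $C$, and put
$$\psi(m)=\min_{j\in C}m_j,\qquad J(Q)=\{j\in C:Q_j=\psi(Q)\}.$$
If $Q$ is generic, then $|J(Q)|=1$. On $\mathcal C^+$ the set $J(Q)$ consists of the last vertex of $C$, and on $\mathcal C^-$ it consists of the first.

**Proposition 5.1.** *Let $Q$ be generic with $J(Q)=\{j\}$. Then every exponent $m$ of $\Phi_Q(\vartheta_g)$ satisfies $m_j\ge\psi(g)$.*

The proof shows that $\psi$ is concave along broken lines, a notion from [GHKK, §8].

*Proof.* Let $Q$ be general in $H_\eta$. Either $|J(Q)|=1$, or $J(Q)=\{i,j\}$ and $\nu_\eta(m)=\pm(m_i-m_j)$. In the second case $\eta_i=\eta_j$. Call $\eta$ *forbidden at $Q$* if
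$$\eta_j\le-|J(Q)|\quad\text{for }j\in J(Q).$$
We prove two statements for all $N$.

* $(\mathrm A_N)$: If $0<|\eta|\le N$ and $\eta$ is forbidden at $Q$, then $[x^\eta]f_Q=0$.
* $(\mathrm B_N)$: If all bends of a broken line satisfy $|\eta^q|\le N$, and its endpoint has $J(Q)=\{j\}$, then $m^\ell_j\ge\psi(m^0)$.

The statement $(\mathrm A_0)$ is vacuous, and the statements $(\mathrm B_N)$ imply the proposition.

**$(\mathrm A_N)$ implies $(\mathrm B_N)$.** The function $\psi(\Gamma(s))$ has slope $m^\ell_j$ near $0$ and slope $\psi(m^0)$ for large $s$. So it suffices to show that it is concave. It is concave on each segment. At $s_q$, with $J=J(\Gamma(s_q))$, the left slope is $\max_Jm^q$ and the right slope is $\min_Jm^{q-1}$.

The bend $\eta^q$ is a sum of at most $b=|\nu_{\eta^q}(m^{q-1})|$ nonzero exponents of $f_{\Gamma(s_q)}$. By $(\mathrm A_N)$, none of them is forbidden. If $|J|=1$, the $J$-coordinate of $\eta^q$ is therefore nonnegative. If $|J|=2$, both $J$-coordinates of $\eta^q$ are at least $-b$, and $b=\max_Jm^{q-1}-\min_Jm^{q-1}$. In both cases $\max_Jm^q\ge\min_Jm^{q-1}$, as required.

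**$(\mathrm A_{N-1})$ implies $(\mathrm A_N)$.** Suppose that $|\eta|=N$, that $\eta$ is forbidden at $Q$, and that $[x^\eta]f_Q\ne0$. Write $H=H_\eta$, $\nu=\nu_\eta$ and $Q^t=Q+t\eta$. The point $Q^t$ is general for all but countably many $t$.

*Step 1: $\eta$ is forbidden at every general $Q^t$ with $t>0$.* Let $i\in J(Q)$ and $j\in J(Q^t)$. Then $Q_i\le Q_j$ and $Q_j+t\eta_j\le Q_i+t\eta_i$. So $\eta_j\le\eta_i$, and equality forces $j\in J(Q)$. Hence either $\eta_j\le-2$, or $\eta_j=\eta_i=-1$ and $J(Q^t)=J(Q)$ has one element. In both cases $\eta$ is forbidden.

*Step 2: the coefficient jumps.* The vector $\theta^k$ is never forbidden. Indeed, if $\theta^k_j<0$ for some $j\in J(Q)$, then $j\in\{k,k+1\}$ and $\theta^k_j=-1$, while $Q_k=Q_{k+1}$ gives $|J(Q)|=2$.

By (S2), it follows that $[x^\eta]f_{Q^t}=0$ for large $t$. So there is a point $Q^*$ on the ray at which this coefficient jumps. That is, for all small $\varepsilon>0$, the points $Q^\pm=Q^*\pm\varepsilon\eta$ lie in two $N$-cells on which $[x^\eta]f$ takes different values $\kappa^\pm$. Choose $\varepsilon$ small, with both points general.

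*Step 3: a test exponent.* The set $J(Q^-)$ consists of the $j\in J(Q^*)$ that maximize $\eta_j$. By Step 1, $\eta_j\le-1$ for all $j\in J(Q^*)$, with equality for at most one index. Since $\nu(\eta)=0$, the functional $\nu$ is not supported on that index alone. So we can choose $l\in\{1,\dots,n\}$, different from that index if it exists, with $b:=|\nu(e_l)|\neq0$. Put $r=e_l+\eta$. Then
$$r_j<0\le\psi(e_l)\qquad\text{for all }j\in J(Q^*).\tag{5.1}$$

We also have
$$[x^\eta]f_{Q^\pm}^{\,b}=b\kappa^\pm.\tag{5.2}$$
If $|J(Q^\pm)|=2$, this holds because $b=1$. If $|J(Q^\pm)|=1$, all smaller positive multiples of $\eta$ in $P$ are forbidden at $Q^\pm$. They are then absent from $f_{Q^\pm}$ by $(\mathrm A_{N-1})$, which gives (5.2).

*Step 4: contradiction.* Put $Z=Q^*-\tau r$ with $\tau>0$ small. By avoiding finitely many values of $\tau$, we arrange that every $H_{\eta'}$ with $|\eta'|\le N$ that contains $Z$ also contains $r$. Take an open ball $O$ around $Z$ that meets no other $H_{\eta'}$ with $|\eta'|\le N$, and on which $J(\cdot)\subseteq J(Q^*)$. By (S3) and Lemma 3.1, the number $[x^r]\Phi_{Z'}(\vartheta_{e_l})$ is the same for all generic $Z'\in O$.

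Now compute this number by broken lines. A contributing line with at least two bends has $|\eta^q|<N$ for all $q$. This is excluded by $(\mathrm B_{N-1})$ and (5.1). A line with one bend must bend at the point $\operatorname{pr}(Z')$ where the ray $Z'+\mathbb R_{>0}r$ meets $H$. Therefore
$$[x^r]\Phi_{Z'}(\vartheta_{e_l})=[x^\eta]f^{\,b}_{\operatorname{pr}(Z')}.$$
The set $\operatorname{pr}(O)$ is a neighbourhood of $Q^*$ in $H$, so it meets both cells of Step 2. By (5.2), $\kappa^+=\kappa^-$, a contradiction. ∎

## 6. All theta functions are Laurent polynomials

Let $D=\prod_kd_k$. For the first vertex $i$ of each chain, choose $w^i\in M$ with $h_k(w^i)=D\theta^k_i/d_k$ for all $k\in E$. For $j\in E$, put $w^{j+1}=w^j+(D/d_j)\theta^j$. By (2.2) and induction along the chain,
$$h_k(w^j)=\frac D{d_k}\theta^k_j,\qquad\text{and hence}\qquad\omega_\eta(w^j)=D\eta_j,\tag{6.1}$$
for all $j$, all $k\in E$ and all $\eta\in P$.

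Fix a chain $C$ with first vertex $i$, and put $w=w^i$.

**Lemma 6.1.** *For every $j\in C$, the monomial $x^{w^j}$ occurs in $\vartheta_w$.*

*Proof.* The case $j=i$ is clear. Otherwise, take a generic $Q\in\mathcal C^+$ with $h_i(Q)\gg h_{i+1}(Q)\gg\dots\gg h_{j-1}(Q)$. By (6.1), $h_k(w^{k+1})=-D/d_k<0$. Starting at $Q$ in the direction $w^j$, we reach $H_{\theta^{j-1}}$ while $h_i,\dots,h_{j-2}$ are still positive. Continue in the direction $w^{j-1}$ until $H_{\theta^{j-2}}$, and so on, until the direction is $w^i$.

The bend on $H_{\theta^k}$ is $(D/d_k)\theta^k$, and this exponent occurs in $f^{D/d_k}$ by (S1). So the path is a broken line. ∎

The next proof exchanges the two ends of a broken line. It is inspired by the rescaled paths of [CMN] and by theta reciprocity [CMMM]. It also uses the conserved angular momentum of [CGM+].

**Lemma 6.2.** *The theta function $\vartheta_w$ is a Laurent polynomial.*

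*Proof.* Fix a generic endpoint at which $1<h_k<2$ for all $k\in E$. Let $\Gamma$ be a broken line with this endpoint, initial exponent $w$ and final exponent $m\ne w$. It suffices to show that $|m-w|\le2Dn$.

Move the endpoint to a nearby rational point $a$, keeping all exponents. The bend points move continuously, so they stay in their $|m-w|$-cells. We obtain a path $\Gamma(s)=p^q+sm^q$ with all $p^q$ and $s_q$ rational, and with
$$p^\ell=a,\qquad p^{q-1}=p^q+s_q\eta^q,\qquad 1<h_k(a)<2 .$$
Choose a positive integer $K$ with $Ka\in M$ and $Ks_1,\dots,Ks_\ell\in\mathbb Z$.

*Step 1: exchanging the ends.* Consider the path
$$\Gamma^*(\sigma)=\sigma\,\Gamma(1/\sigma)=m^q+\sigma p^q\qquad(1/s_q\le\sigma\le1/s_{q+1}).$$
Substitute $\sigma=\varepsilon+Ks$, with $s\ge0$ and $\varepsilon>0$ small. The resulting path has endpoint $w+\varepsilon p^0$, initial exponent $Ka$ and final exponent $Kp^0$.

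Its bends are $Ks_q\eta^q$. They occur at the points $\Gamma(s_q)/s_q$, which lie in the same cells as before. With $\nu=\nu_{\eta^q}$, the equation $\nu(\Gamma(s_q))=0$ gives $|\nu(Kp^q)|=Ks_q|\nu(m^q)|$. At every general point of the cell, $x^{\eta^q}$ occurs in $f^{|\nu(m^q)|}$. By positivity, $x^{Ks_q\eta^q}$ then occurs in $f^{|\nu(Kp^q)|}$.

So a small generic perturbation of the endpoint gives a broken line. Hence $x^{Kp^0}$ occurs in $\Phi_{Q'}(\vartheta_{Ka})$ for some generic points $Q'$ arbitrarily close to $w$.

*Step 2: $p^0_i\ge\psi(a)$.* Put $N=|K(p^0-a)|$ and
$$\Omega=\{Z:\ \omega_\eta(Z)<0\text{ for all }\eta\in P\text{ with }|\eta|\le N\text{ and }\eta_i<0\}.$$
This open convex set contains $\mathcal C^-$. It also contains $w$ by (6.1), so we may take $Q'\in\Omega$.

For generic $Q''\in\mathcal C^-$ we have $J(Q'')=\{i\}$. By Proposition 5.1, every exponent of $\Phi_{Q''}(\vartheta_{Ka})$ has $i$-th coordinate at least $K\psi(a)$. Join $Q''$ to $Q'$ inside $\Omega$. Modulo $I^{N+1}$, the wall functions along this path involve only monomials $x^\eta$ with $\eta_i\ge0$. So the bound persists for the exponent $Kp^0$.

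*Step 3: the estimate.* Since $\Lambda(\Gamma(s_q),\eta^q)=0$, we have
$$\Lambda(p^q,m^q)=\Lambda(\Gamma(s_q),m^q)=\Lambda(\Gamma(s_q),m^{q-1})=\Lambda(p^{q-1},m^{q-1}).$$
Thus $\Lambda(a,m)=\Lambda(p^0,w)$. By (6.1) and Step 2,
$$|m-w|\le\Lambda(a,m-w)=-\Lambda(w,p^0-a)=D(a_i-p^0_i)\le D(a_i-\psi(a))\le2Dn.$$
The first inequality uses $d_kh_k(a)>1$, and the last uses $h_k(a)<2$. ∎

**Proposition 6.3.** *Every $\vartheta_g$, $g\in M$, is a Laurent polynomial.*

*Proof.* Put $m=\sum_j(\deg e_j)\,w^j$. By Lemmas 6.1 and 6.2 and positivity, $x^m$ occurs in a product of theta functions that are Laurent polynomials. By (6.1), $h_k(m)=(D/d_k)\deg\theta^k<0$ for all $k\in E$. Theorem C applies. ∎

## 7. Proof of Theorem A

Put $X_j=\vartheta_{e_j}$ and $R=\operatorname{span}\{\vartheta_g:g\in\mathbb N^n\}$. By Proposition 6.3, $R\subseteq\mathbb C[M]$.

**Lemma 7.1.** *$R$ is the polynomial ring in $X_1,\dots,X_n$. If an element of $R$ is supported in $g+P$, then so is its expansion in the monomials $X^r$.*

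*Proof.* Let $g,g'\in\mathbb N^n$, and suppose $c_r(\vartheta_g\vartheta_{g'})\ne0$. Fix a chain and a generic $Q$. For large $t$, we have $J(Q+tr)=\{j\}$ with $r_j=\psi(r)$. By Lemma 3.2, $x^r$ occurs in $\Phi_{Q+tr}(\vartheta_g)\Phi_{Q+tr}(\vartheta_{g'})$. Proposition 5.1 gives $r_j\ge0$. This holds for every chain, so $r\in\mathbb N^n$.

Also $r\in g+g'+P$, and $c_{g+g'}(\vartheta_g\vartheta_{g'})=1$. Every other $r$ therefore has $\deg r<\deg(g+g')$. Only finitely many points of $\mathbb N^n$ have degree below a given bound, so $R$ is a ring.

By induction, for $g\in\mathbb N^n$, the difference $X^g-\vartheta_g$ is a combination of the $\vartheta_r$ with $r\in\mathbb N^n\cap(g+P)$ and $r\neq g$. This unitriangular system is invertible by induction on degree, which gives both claims. ∎

**Lemma 7.2.** *$R=\overline U$.*

*Proof.* By (S5), elements of $R$ are Laurent polynomials in every extended cluster. Proposition 5.1 for $Q\in\mathcal C^+$ shows that their expansions in $y$ contain no negative powers of frozen variables. The order of vanishing in a frozen variable is unchanged by mutation, because no frozen variable divides an exchange binomial. So $R\subseteq\overline U$.

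For the converse we use the standard factoriality argument (compare [GLS]). By (S5), each $y_j$ lies in $R$. The variable obtained by mutation at $k$ is
$$y_k'=x^g(1+x^{\theta^k}),\qquad x^g=y_k^{-1}\prod_jy_j^{\max(-b_{jk},0)},$$
and $y_k'=\vartheta_g$ by (S5). Let $C$ be the chain of $k$. Clearly $g_i\ge0$ unless $i\in C$ and $i\le k$. In that case
$$g_i\ge-1-\sum_{j\in C,\ j>k}b_{jk}=-1-\theta^k_{k+1}=0 .$$
So $y_k'\in R$.

A Laurent monomial in $y$ that lies in $\overline U$ has nonnegative exponents. Indeed, a negative power of a mutable $y_k$ puts the exchange binomial in the denominator after mutation at $k$. For the same reason $y_k'/y_k\notin \overline U$.

Any factor of $y_j$ in $R$ is a unit of $\mathbb C[M]$, hence a scalar multiple of a monomial. It follows that the $y_j$ are pairwise non-associate primes of the factorial ring $R$, and that $y_k\nmid y_k'$.

Write $v\in\overline U$ as a reduced fraction over $R$. The initial cluster shows that its denominator is a product of mutable variables $y_k$. The cluster mutated at $k$ shows that $y_k$ does not divide the denominator. So $v\in R$. ∎

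### The Poisson bracket

Give $\mathbb C(x)$ the bracket $\pi_0$. By (2.1), $\{y_j,x^{\theta^k}\}=\delta_{jk}a_k\,y_jx^{\theta^k}$, and each $x^{\theta^k}$ is $\mathbb T$-invariant. These are the usual compatibility conditions, and they are preserved by mutation [GSV1, Chapter 4]. So every extended cluster is log-canonical and consists of weight vectors. In particular, $R=\overline U$ is an intersection of Poisson subalgebras of $\mathbb C(x)$.

Thus $R=\mathbb C[X_1,\dots,X_n]$ defines an algebraic Poisson structure $\pi'$ on $\mathbb C^n$. The map
$$\varphi=(X_1,\dots,X_n):(\mathbb C^n,\pi_0)\dashrightarrow(\mathbb C^n,\pi')$$
is Poisson. It is birational because all $y_j\in R$. It is equivariant because $X_j$ has weight $\beta_j$.

We now identify $\pi'$. A broken line with initial exponent $e_j$, single bend $\theta^k$ and endpoint in $\mathcal C^+$ exists exactly when $h_k(e_j)<0$, that is, when $j=k+1$. Hence
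$$X_j\equiv x_j\Big(1+\sum_{k\in E}\delta_{j,k+1}x^{\theta^k}\Big)\pmod{x_jI^2}.$$
For $i<j$, formula (2.1) then gives
$$\{X_i,X_j\}-\lambda_{ij}X_iX_j\equiv\sum_{k\in E}\delta_{ik}\delta_{j,k+1}\,a_k\,x^{e_k+e_{k+1}+\theta^k}\pmod{x_ix_jI^2}.$$
On the right we may replace $x$ by $X$, since $e_k+e_{k+1}+\theta^k\in\mathbb N^n$. By the triangularity in Lemma 7.1, all remaining monomials $X^r$ have $r=e_i+e_j+\eta$ with $\eta\in P$ and $|\eta|\ge2$. So $\pi'$ is a normalized $\mathcal S$-admissible deformation of $\pi_0$.

The $\theta^k$ are linearly independent, so a diagonal rescaling makes the given $\pi$ normalized. By Theorem LM, $\pi$ is then $\mathbb T$-equivariantly isomorphic to $\pi'$. If (W1) holds and $\pi$ is already normalized, then $\pi=\pi'$. This proves parts 1 and 4, and we may assume $\pi=\pi'$ for the rest.

### The remaining parts

*Part 3* follows from Proposition 6.3, (S5), and Lemmas 3.2, 7.1 and 7.2.

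*Part 2.* We have
$$R[y_k^{-1}:k\in E]=\mathbb C[y][y_k^{-1}:k\in E]=\mathbb C[x][x_k^{-1}:k\in E].$$
This gives the isomorphism, and shows that there are no poles outside $\{\prod_{k\in E}x_k=0\}$. For $k\in E$, the Laurent polynomial $X_{k+1}$ contains $x_{k+1}x^{\theta^k}$, so it has a pole along $x_k=0$.

*Part 5.* By part 2, $\operatorname{Jac}(X_1,\dots,X_n)$ is a unit of $\mathbb C[M]$. It lies in $x_1\cdots x_n(1+I)$, so it equals $x_1\cdots x_n=\prod_{j\notin E}y_j$.

A point lies in an open $\mathbb T$-leaf exactly when some $n$-vector $\pi^{\wedge s}\wedge\xi_1\wedge\dots\wedge\xi_{n-2s}$, with the $\xi_l$ generated by $\operatorname{Lie}\mathbb T$, is nonzero there. In the coordinates $x$, each such $n$-vector is a constant multiple of
$$x_1\partial_{x_1}\wedge\dots\wedge x_n\partial_{x_n}=\Big(\prod_{j\notin E}y_j\Big)\,\partial_{X_1}\wedge\dots\wedge\partial_{X_n}.$$
Some of these constants are nonzero, because $\pi_0$ is $\mathbb T$-log-symplectic. So the union of the open $\mathbb T$-leaves is $\{\prod_{j\notin E}y_j\neq0\}$. This set is connected, so it is a single leaf. ∎

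## 8. Proof of Theorem B

Part 2 follows from Theorem A and [LV, Theorem 1.1(1)]. The oriented edges are those of $G$, with all $a_k=1$, by [LV, Propositions 4.2 and 4.5].

For part 1, let $\pi_0$ be the log-canonical part of $\pi$. Its $\mathbb T$-leaves in the coordinate torus have codimension $\dim(\ker\lambda\cap\ker\beta)$. This is the number of cycles of $G$ [LV, Propositions 3.1 and 4.3].

For every pair, aperiodic or not, [LV, Propositions 5.4, 5.9 and 5.20] give a $\mathbb T$-equivariant Poisson rational map $(\mathrm{Mat}_{p\times q},\pi_0)\dashrightarrow(\mathrm{Mat}_{p\times q},\pi)$. It is a birational map followed by
$$\mathcal U(Y)=\Big(\cdots(\tilde\gamma_r^*)^2(L)\,\tilde\gamma_r^*(L)\Big)\;Y\;\Big(\tilde\gamma_c(N)\,\tilde\gamma_c^2(N)\cdots\Big),\qquad L=[YW_0]_-,\quad N=[W_0Y]_+ .$$
Here $W_0$ is the antidiagonal permutation matrix of the appropriate size, and $[\,\cdot\,]_\pm$ are the unipotent Gauss factors of [LV, §5.1]. The maps $\tilde\gamma_r^*$ and $\tilde\gamma_c$ integrate $e_{-\alpha}\mapsto e_{-\gamma_r^{-1}\alpha}$ and $e_\alpha\mapsto e_{\gamma_c\alpha}$. Simple root vectors outside the domains are sent to zero.

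It suffices to show that $\mathcal U$ is dominant. The composite is then generically étale, Poisson and equivariant, so it preserves the dimension of a general $\mathbb T$-leaf.

Let $z\in\mathbb C^\times$. Since $\gamma_r$ and $\gamma_c$ are nilpotent, there are invertible diagonal matrices $A$ and $B$ such that
$$L\mapsto A^{-1}\tilde\gamma_r^*(ALA^{-1})A,\qquad N\mapsto B\,\tilde\gamma_c(B^{-1}NB)B^{-1}$$
integrate $e_{-\alpha}\mapsto ze_{-\gamma_r^{-1}\alpha}$ and $e_\alpha\mapsto ze_{\gamma_c\alpha}$, respectively. These homomorphisms depend polynomially on $z$ and become trivial at $z=0$.

Replacing $Y$ by $AYB$ replaces $L$ by $ALA^{-1}$ and $N$ by $B^{-1}NB$. So the map $\mathcal U_z(Y)=A^{-1}\mathcal U(AYB)B^{-1}$ is given by the formula for $\mathcal U$ with these rescaled homomorphisms. It is therefore polynomial in $z$ and equals the identity at $z=0$.

Hence the Jacobian of $\mathcal U_z$ is not identically zero for some $z\ne0$. So $\mathcal U$ is dominant. ∎
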